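\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ip}{\partial_\tau^{-1}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tm}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the asymptotic formula for exponentially small
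splitting of separatrices beyond Melnikov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldom\'a, Fontich, Guardia and Seara found the asymptotic area of the lobes
created when a classical Hamiltonian with one degree of freedom, algebraic or
trigonometric polynomial, is forced with a small period $2\pi\eps$. We give a
short self-contained proof of their theorem. It covers hyperbolic and parabolic
points, and the regular and singular cases, by the same construction. Each
invariant manifold comes from a single contraction, and the Fourier coefficients
of the splitting are conserved integrals. The leading constant is the limit of a
Cauchy family, so no inner equation has to be solved. The logarithmic remainders
of the original theorem are replaced by powers of $\eps$.
\end{abstract}

\section{Introduction}

Consider the Hamiltonian
\begin{equation}\label{eq:model}
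H=H_0(x,y)+\mu\eps^\eta H_1\Big(x,y,\frac t\eps;\eps\Big),
\qquad H_0=\frac{y^2}{2}+V(x),
\end{equation}
where $H_1$ is $2\pi$-periodic with zero mean in $\tau=t/\eps$. Only $\eps>0$ is
small. Suppose that $H_0$ has a homoclinic orbit. The forcing separates the
stable and unstable curves of the period map, and we want the area $\AAA$ of the
lobe they bound between two consecutive homoclinic points.

The answer depends on the complex singularities $\pm ia$ of the homoclinic orbit.
Let $r$ and $\ell$ be the orders with which $y$ and $H_1$ blow up there, and let
$\eta^*=\max\{0,\ell-2r\}$. Baldom\'a, Fontich, Guardia and Seara \cite{BFGS12}
proved that, for $\eta\ge\eta^*$, the area behaves like a constant times a power
of $\eps$ times $e^{-a/\eps}$. For $\eta>\eta^*$ the Melnikov integral gives the
constant and the power. For $\eta=\eta^*$ it may give the wrong constant and, if
$\ell=2r$, the wrong power too.

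Their proof uses about a dozen fixed point arguments, two kinds of
parameterization, and the theory of the inner equation from \cite{Bal06}. The
proof given here needs the implicit function theorem, one contraction, one
Neumann series, and a stability estimate for the last two. It uses no result of
\cite{BFGS12} or \cite{Bal06}. The savings come from three places.
\begin{itemize}
\item The manifolds are written as graphs over an explicit averaged separatrix,
in a direction that is transversal everywhere. One equation then holds from the
equilibrium up to distance $\OO(\eps)$ from $\pm ia$, through the turning points.
\item The Fourier coefficients of the splitting are integrals which are constant
along an imaginary segment. No injective change of variables in a complex domain
is needed.
\item We compare the solutions for two values of $\eps$ with each other. This
replaces the inner equation and its Stokes phenomenon, and it treats all signs of
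$\ell-2r$ together.
\end{itemize}

\subsection{Historical remarks}

Exponentially small upper bounds were obtained by Neishtadt \cite{Nei84} and, with
the sharp exponent, by Fontich \cite{Fon95}. The Melnikov prediction was justified
for large enough $\eta$ in \cite{DS97,Gel97a}, and for parabolic points in
\cite{BF04}. The study of singular cases began with Lazutkin \cite{Laz84}, who
introduced the continuation of the manifolds up to the singularities. For forced
equations it was pursued in \cite{Gel97b,Tre97,Bal06,GOS10}. The only proof of the
general theorem that we know is that of \cite{BFGS12}. The later papers
\cite{Gua12,BSM23,Gul26} build on it and keep the inner equation.

Several of our tools are borrowed. Sauzin \cite{Sau01} and Lochak, Marco and Sauzin
\cite{LMS03} exploited the linear equation satisfied by the difference of two
solutions of the Hamilton--Jacobi equation. Our conservation law is a
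differentiated Hamilton--Jacobi equation, and we use it in their way. The Fourier
norms, and the integration of each harmonic along its own path, are as in
\cite{Sau01,Bal06,GOS10,BFGS12}. The logarithmic term in the phase was found in
\cite{Bal06}. For a forced pendulum, Gulkanov \cite{Gul26} also straightens the
linear equation only on an imaginary segment. Correcting an approximately
invariant object in a symplectic frame is familiar from KAM theory \cite{LGJV05},
and coordinates of energy--time type along a separatrix appear in \cite{Rud03}.

Section \ref{sec:results} states the results and Section \ref{sec:ideas} explains
the ideas. Section \ref{sec:proof} proves the theorems from four propositions,
whose proofs occupy Sections \ref{sec:coef}--\ref{sec:limit}.

\section{Notation and main results}\label{sec:results}

\subsection{Notation and hypotheses}

For $F=\sum F^{[k]}e^{ik\tau}$ we write $\av F=F^{[0]}$, and $\ip F$ for the
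primitive of $F-\av F$ with zero mean. The hypotheses are those of \cite{BFGS12}.

\subsubsection{Hypotheses on the unperturbed system}
\begin{description}
\item[HP1] $V$ is a polynomial or a trigonometric polynomial of degree $M$, and
$V=v_mx^m+\OO(x^{m+1})$ with $v_m\ne0$. Either $m=2$ and $v_2<0$ (hyperbolic case)
or $m\ge3$ (parabolic case).
\item[HP2] The origin has a homoclinic orbit $Z_0(u)=(q_0(u),p_0(u))$, holomorphic
for $|\Im u|<a$, whose only singularities on $|\Im u|=a$ are $\pm ia$. As
$\zeta=u-ia\to0$ with $\arg\zeta\in(-3\pi/2,\pi/2)$,
\[
\zeta^rp_0=C_++\OO(\zeta^\nu),\qquad C_+\ne0 .
\]
In the polynomial case $r=M/(M-2)$, $1/\nu$ is the denominator of $r$, and
$\zeta^{r-1}q_0=C_+/(1-r)+\OO(\zeta^\nu)$. In the trigonometric case $x$ is an
angle, $r=1$, $\nu=1/M$, and $\zeta^{2/M}e^{\pm iq_0}=\mathrm{const}+\OO(\zeta^\nu)$.
\end{description}

\subsubsection{Hypotheses on the perturbation}
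\begin{description}
\item[HP3] $H_1$ is a finite combination of monomials whose coefficients are real
analytic in $(\tau,\eps)$ near $\eps=0$ (or occur in conjugate pairs), and
$2\pi$-periodic with zero mean in $\tau$. In the polynomial case the monomials are
$x^ky^l$, of \emph{order} $k(r-1)+lr$. In the trigonometric case they are
$e^{ikx}y^l$, of order $2|k|/M+l$, and $x$, of order $0$.
\item[HP4] In the parabolic case $H_1$ vanishes to order $n$ at the origin, with
$2n-2\ge m$.
\item[HP5] $\eta\ge\eta^*=\max\{0,\ell-2r\}$, where $\ell$ is the largest order of
a monomial of $H_1$.
\end{description}
All orders belong to $\nu\ZZ$, and the largest order in $H_0$ is $2r$.

\subsection{Main results}

For small $\eps$ the origin continues to a periodic orbit of size
$\OO(\mu\eps^{\eta+1})$; see Section \ref{sec:po}. We denote by $\AAA$ the area of
a lobe between its invariant curves near $Z_0$. The Melnikov constant is
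\begin{equation}\label{eq:f0}
f_0=-\frac{2\pi i^{\ell+1}A}{\Gamma(\ell+1)},\qquad
A=\lim_{u\to ia}\zeta^{\ell+1}\frac{d}{du}H_1^{[1]}(Z_0(u);0).
\end{equation}
We put $b=0$ if $\ell\ne2r$. If $\ell=2r$ we put
\begin{equation}\label{eq:b}
b=2r\av{Q_0F_1+2F_0Q_2},\qquad
Q_k=\frac1{k!}\lim_{u\to ia}p_0^{k-2}\,\pa_y^kH_1(Z_0,\tau;0),\qquad F_k=\ip Q_k .
\end{equation}
In the statements below $\mu_0>0$ is arbitrary, $\eps\to0$, and the remainders are
uniform for real $0<|\mu|\le\mu_0$. Moreover $C(\mu)=c\mu^2$, where $c\in\CC$ is
the constant \eqref{eq:c}.

\subsubsection{Main result for the regular case}
\begin{theorem}\label{th:reg}
Assume \textbf{HP1}--\textbf{HP5} and $\eta>\ell-2r$.
\begin{itemize}
\item If $\eta>\eta^*$, then
$\AAA=4|\mu|\eps^{\eta+1-\ell}e^{-a/\eps}
\big(|f_0|+\OO(\eps^{\nu/2}+\eps^{\eta-\eta^*})\big)$.
\item If $\eta=0$, so that $\ell<2r$, then
$\AAA=4|\mu|\eps^{1-\ell}e^{-a/\eps}\big(|f_0e^{iC(\mu)}|+\OO(\eps^{\nu/2})\big)$.
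\end{itemize}
\end{theorem}

\subsubsection{Main result for the singular case}
\begin{theorem}\label{th:sing}
Assume \textbf{HP1}--\textbf{HP5} and $\eta=\ell-2r$. There is an entire function
$f$, with $f(0)=f_0$, such that the following holds.
\begin{itemize}
\item If $\ell>2r$, then
$\AAA=4|\mu|\eps^{1-2r}e^{-a/\eps}\big(|f(\mu)|+\OO(\eps^{\nu/2})\big)$.
\item If $\ell=2r$, then
$\AAA=4|\mu|\eps^{1-2r}e^{-a/\eps+\mu^2\Im b\,\ln\eps}
\big(|f(\mu)e^{iC(\mu)}|+\OO(\eps^{\nu/2})\big)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Fix $\mu\neq0$. If $f_0\ne0$ in Theorem \ref{th:reg}, or $f(\mu)\ne0$ in Theorem
\ref{th:sing}, the invariant curves intersect transversally for small $\eps$.
\end{corollary}

\subsubsection{Some comments about the results}
\begin{itemize}
\item These are Theorems 2.4 and 2.7 of \cite{BFGS12} and their corollaries. There
the remainders are negative powers of $|\ln\eps|$, and $C$ is stated to be entire
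and $\OO(\mu)$. When the leading constant vanishes, the formulas are upper bounds.
\item Our statements correct two misprints in the arXiv version of \cite{BFGS12}.
Its Theorem 2.7 has $\ln(1/\eps)$ where we have $\ln\eps$, with the same $b$; its
Section 4.8 has our sign. Its Lemma 2.3 omits the factor $2\pi$ in $f_0$, which is
present in its examples. For $\ell>0$, formula \eqref{eq:f0} says that
$|f_0|=2\pi\lim|\zeta^\ell H_1^{[1]}|/\Gamma(\ell)$. We wrote it with a derivative
in order to include $\ell=0$.
\item For example, take $V=-x^2/2+x^4/4$, $q_0=\sqrt2/\cosh u$,
$H_1=x^4\sin\tau+sx^2y\cos\tau$ and $\eta=0$. Then $\ell=2r=4$ and
$b=-4\sqrt2\,si$, so the power of $\eps$ in $\AAA$ is $-3-4\sqrt2\,s\mu^2$.
\end{itemize}

\section{Heuristic ideas of the proof}\label{sec:ideas}

Graphs over $x$ have two defects. They break down where $p_0=0$. Also, when
$\eta=0$ and $H_1$ depends on $y$, their invariance equation has a linear term that
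is not small. We remove the first defect by tilting the vertical direction to a
field $N(u)$ transversal to $Z_0$. We remove the second by displacing $Z_0$ with
one step of averaging. Invariance then reads $\pa_\tau\PP(w)+\eps\pa_u\QQ(w)=0$,
where $\PP$ and $\QQ$ are close to the identity as long as $|u\mp ia|\gg\eps$.

The difference of two solutions satisfies a linear conservation law. If
$\xi\approx\tau-u/\eps$ is constant on its characteristics, the mean of that
difference against $e^{-ik\xi}$ does not depend on $u$. At $u=0$ this mean is a
Fourier coefficient of the splitting. Near $ia$ it is visibly exponentially small.

Finally, in the variable $z=(u-ia)/\eps$ the domains grow as $\eps$ decreases, the
integral operator stays the same, and the coefficients converge. So the solutions
converge too.

\section{Description of the proofs of Theorems \ref{th:reg} and \ref{th:sing}}
\label{sec:proof}

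\subsection{Basic notation}

Until Section \ref{sec:area} we take $\eta=\eta^*$ and let $\mu$ be complex, with
$|\mu|\le\mu_0$. Put
\[
\hmu=\mu\eps^{\eta^*},\qquad\alpha=\hmu\eps^{-\ell},\qquad
\zeta=u-ia,\qquad z=\zeta/\eps .
\]
Let $\omega=dx\wedge dy$, and let $X=X_0+\hmu X_1$ be the Hamiltonian vector field,
so that $dH=\omega(X,\cdot)$. Subscripts $u,\tau,w$ denote derivatives. We write $K$
for constants independent of $\eps$ and $\mu$. Fix $\sigma>0$ such that $H_1$ is
holomorphic near $\{|\Im\tau|\le2\sigma,\ \eps=0\}$.

\paragraph{Domains.}
Inverting $u=\int dx/\sqrt{-2V}$ near $x=0$ extends $Z_0$ to sectors around both ends
of the real axis. There $q_0$ tends to $0$ like $e^{-\mathrm{const}|\Re u|}$ if $m=2$,
and like $|u|^{-2/(m-2)}$ if $m\ge3$. Since $p_0^2=-2V(q_0)$ and $p_0'=-V'(q_0)$,
\begin{equation}\label{eq:ends}
|p_0|\asymp|q_0|^{m/2},\qquad Z_0'=\OO(p_0)\qquad\text{at the ends.}
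\end{equation}
By \textbf{HP2} and compactness there is $\theta\in(0,1/2]$ such that $Z_0$ is
holomorphic near
\[
\Omega=\{|\Im u|\le a+\theta|\Re u|\}\setminus\{\pm ia\}.
\]
On $\Omega$ we use the weights
\[
\rho=\min\{1,|u-ia|,|u+ia|\},\qquad
\delta=\eps^{1+\eta^*}\rho^{2r-\ell-1}.
\]
For a constant $\kappa$, to be taken large in terms of $\mu_0$, define two wedges and
a segment:
\[
\Omega^{\rm u}=\{|\Im u|<a-\kappa\eps-\theta\Re u\},\qquad
\Omega^{\rm s}=-\Omega^{\rm u},\qquad
I=[-u_*,u_*],\quad u_*=i(a-2\kappa\eps).
\]
For small $\eps$ we have $I\subset\Omega^{\rm u}\cap\Omega^{\rm s}$, and
$\delta\le\eps/\rho\le2/\kappa$ on both wedges.

\paragraph{Norms.}
For a positive weight $\varpi$ on a set $\DD$, let
\[
\|F\|_\varpi=\sum_ke^{\sigma|k|}\sup_{u\in\DD}\frac{|F^{[k]}(u)|}{\varpi(u)} .
\]
We write $F\prec\varpi$ if this norm is bounded independently of $\eps$, $\mu$ and
$\kappa$. Clearly $\|FG\|_{\varpi\varpi'}\le\|F\|_\varpi\|G\|_{\varpi'}$. A function that
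is holomorphic and $\OO(\varpi)$ for $|\Im\tau|\le2\sigma$ is $\prec\varpi$. More
generally, let $\Phi(u,\tau,w)$ be holomorphic and $\OO(\varpi)$ for
$|\Im\tau|\le2\sigma$ and $|w|\le\varpi_0(u)$, and let $\|w_i\|_{\varpi_0}\le1/2$.
Expanding in powers of $w$ and using Cauchy's estimates gives, for every weight
$\varpi'$,
\begin{equation}\label{eq:comp}
\Phi(w_1)\prec\varpi,\qquad
\|\Phi(w_1)-\Phi(w_2)\|_{\varpi\varpi'/\varpi_0}\le K\|w_1-w_2\|_{\varpi'} .
\end{equation}

\paragraph{The integral operator.}
Let $\DD$ be $\Omega^{\rm u}$, $\Omega^{\rm s}$ or $I$, and let $e_\pm$ be
$-1\pm i\theta$, $1\pm i\theta$ or $\pm i$ respectively. Extend $F$ by zero outside
$\DD$. Define $\av{\MM F}=0$ and
\[
(\MM F)^{[k]}(u)=-ike_\pm\int_0^\infty e^{ikte_\pm}F^{[k]}(u+\eps te_\pm)\,dt,
\qquad\pm=\operatorname{sign}k .
\]
In a wedge the rays of integration never leave the wedge.

\begin{lemma}\label{lem:M}
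If $\ln\varpi$ is Lipschitz on $\DD$ with constant $\theta/(4\eps)$, then
$\|\MM F\|_\varpi\le(4/\theta)\|F\|_\varpi$. If moreover $F$ is holomorphic on a wedge
(continuous on $I$), then $\MM F$ is holomorphic ($C^1$ on $I$) and
$(\eps\pa_u+\pa_\tau)\MM F=\pa_\tau F$.
\end{lemma}
\begin{proof}
We have $|e_\pm|\le2$, $|e^{ikte_\pm}|\le e^{-\theta|k|t}$ and
$\varpi(u+\eps te_\pm)\le e^{\theta t/2}\varpi(u)$. So the $k$th harmonic grows at most
by the factor $2|k|/(\theta|k|-\theta/2)\le4/\theta$. The equation follows by
differentiating along the ray.
\end{proof}

Every weight to which we apply the lemma has a logarithm with Lipschitz constant
$\OO(1/(\kappa\eps))$, so the hypothesis holds for large $\kappa$. Note also that $\MM$
preserves the symmetry $F(\bar u,\bar\tau)=\overline{F(u,\tau)}$.

\subsection{The periodic orbit}\label{sec:po}

In the hyperbolic case regard $\eps$ and $\hmu$ as independent complex parameters. The
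period map of $dZ/d\tau=\eps X(Z,\tau)$ is $Z\mapsto Z+2\pi\eps\,(X_0(Z)+\OO(\eps))$,
and $DX_0(0)$ is invertible. The implicit function theorem gives a periodic orbit $Z_p$,
holomorphic in $(\tau,\eps,\hmu)$ and hyperbolic for small $\eps>0$. It vanishes when
$\eps\hmu=0$, so we may write it, and its equation, as
\[
Z_p=\eps\hmu\big(\ip X_1(0,\tau)+R\big),\qquad \hmu R_\tau=X(Z_p,\tau)-X(0,\tau),
\]
with $R$ holomorphic. Hence $R_\tau=\OO(\eps)$. The mean of the equation, to first order
in $\eps$, is $DX_0(0)R+\hmu\av{DX_1\,\ip X_1}(0)=0$. Therefore
$R|_{\eps=0}=\hmu R_0$ for a constant vector $R_0$.

In the parabolic case $X_1(0,\tau)=0$ by \textbf{HP4}, and we take $Z_p=R=R_0=0$.

\subsection{A parameterization of the invariant manifolds}

Fix an integer $L\ge r+2$. The zeros of $p_0$ in $\Omega$ are finite in number. They are
simple, because $Z_0$ never meets an equilibrium. By interpolation there is a real
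polynomial $\Pi$ such that
\[
N=(N_1,N_2),\qquad N_1=\Pi(u)(u^2+a^2)^Le^{-u^2},\qquad N_2=\frac{1+p_0'N_1}{p_0}
\]
has no poles in $\Omega$. It satisfies $\omega(Z_0',N)=1$. Put $h=|N|^{-2}$. Then
$h\asymp|p_0|^2$ at the ends and near $\pm ia$, so $h\le K\rho^{-2r}$. Also
$|N'|\le K|N|/\rho$, so $|\nabla\ln h|\le K/\rho$.

The averaged separatrix is
\[
Y=Z_0+B,\qquad B=\eps\hmu\big(\ip X_1(Z_0,\tau)+\chi R\big),\qquad
\chi=\big(1-e^{-u^2-a^2}\big)^L .
\]
The factor $\chi$ makes $B$ tend to $Z_p$ at both ends, and suppresses $R$ near $\pm ia$.
The error of $Y$ is
\begin{equation}\label{eq:E}
\EE:=Y_u+\eps^{-1}Y_\tau-X(Y)=B_u+\hmu\chi R_\tau-\big(X(Z_0+B)-X(Z_0)\big).
\end{equation}
We also need the action
\begin{equation}\label{eq:S}
S(u)=\Big\langle\frac{\omega(B_\tau,B)}{2\eps}-H(Z_0+B)+H(Z_0)\Big\rangle-S_\infty .
\end{equation}
The mean in \eqref{eq:S} has the same limit at both ends, and
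$S_\infty=\OO(\eps\hmu)$ is this limit. From
$\eps\,\omega(\EE,Y_u)=\omega(Y_\tau,Y_u)-\eps\pa_uH(Y)$, $\av{H(Z_0)}=0$ and an
integration by parts in $\tau$, we get
\begin{equation}\label{eq:Sprime}
S'=\av{\omega(\EE,Y_u)} .
\end{equation}

We look for the manifolds in the form $Z=Y+w(u,\tau)N$. Define
\begin{align*}
\PP(w)&=-\eps\,\ip\omega(\EE,Y_u)+w\,\omega(Y_u,N)+\tfrac12w^2\omega(N',N),\\
\QQ(w)&=-S+H(Y+wN)-H(Y)-\eps^{-1}w\,\omega(Y_\tau,N).
\end{align*}

\begin{lemma}\label{lem:law}
Where $\PP_w\ne0$, the surface $Z=Y+wN$ is invariant if and only if
\begin{equation}\label{eq:law}
\pa_\tau\big[\PP(w)\big]+\eps\,\pa_u\big[\QQ(w)\big]=0 .
\end{equation}
The motion on it is then $du/dt=\QQ_w/\PP_w$.
\end{lemma}
\begin{proof}
Since $\omega(Z_u,N)=\PP_w$, we have $Z_u\ne0$. Invariance means that
$X(Z)-\eps^{-1}Z_\tau$ is a multiple of $Z_u$, that is,
\begin{equation}\label{eq:inv}
\eps\,\pa_uH(Z)=\omega(Z_\tau,Z_u).
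\end{equation}
Expanding both sides shows that
\[
\omega(Z_\tau,Z_u)=\omega(Y_\tau,Y_u)+\pa_u\big[w\,\omega(Y_\tau,N)\big]
-\pa_\tau\big[w\,\omega(Y_u,N)+\tfrac12w^2\omega(N',N)\big].
\]
By \eqref{eq:Sprime}, this turns \eqref{eq:inv} into \eqref{eq:law}. The multiple is
$du/dt$, and we find it from $\omega(X(Z)-\eps^{-1}Z_\tau,N)=\QQ_w$.
\end{proof}

We shall compare the parameters $(\eps,\mu)$ with $(\tilde\eps,\tilde\mu)$, where
\begin{equation}\label{eq:tilde}
0<\tilde\eps\le\eps,\qquad|\tilde\mu|\le\mu_0,\qquad
\tilde\mu=\mu\ \text{ if }\ \ell\ge2r .
\end{equation}
For a quantity $F$, let $\tilde F$ be its value for $(\tilde\eps,\tilde\mu)$ \emph{at the
same $z$}. Fix a small $\zeta_0<\min\{1,a\}$ and a large $\kappa_0$. We call $F$
\emph{tame} if
\[
F=\OO(1),\quad F-\tilde F=\OO(|\zeta|^\nu)\qquad\text{for }u\in\Omega,\ \
\kappa_0\eps\le|\zeta|\le\zeta_0,\ \ |\Im\tau|\le2\sigma .
\]
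If $F$ is also an entire function of further variables, we ask for this uniformly on
bounded sets.

\begin{proposition}\label{pr:coef}
For $u\in\Omega$, $\rho\ge\kappa_0\eps$, $|\Im\tau|\le2\sigma$ and $|w|\le h$:
\begin{enumerate}
\item[(a)] $\QQ(0)=-S=\OO(\mu\delta h)$ and $\PP(0)=\OO(\mu\delta h\,\eps/\rho)$;
\item[(b)] $\PP_w(0)$ and $\QQ_w(0)$ are $1+\OO(\delta)$, while $\PP_{ww}$ and
$\QQ_{ww}$ are $\OO(1/h)$.
\end{enumerate}
If $\eta^*=0$, these bounds also hold for complex $\eps$, with $|\eps|$ in place of
$\eps$. Moreover:
\begin{enumerate}
\item[(c)] $z^{\ell+1}\PP(0)/\alpha$ and $z^{\ell+1}\QQ(0)/\alpha$ are tame. So are
$z(\PP_w-1)$ and $z(\QQ_w-1)$, as functions of $v=z^{\ell+1}w/\alpha$.
\end{enumerate}
\end{proposition}
This is proved in Section \ref{sec:coef}.

\subsection{The global invariant manifolds}

\begin{proposition}\label{pr:exist}
For large $\kappa$ and small $\eps$, the equation
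\begin{equation}\label{eq:fix}
\QQ(w)=\MM\big(\QQ(w)-\PP(w)\big)
\end{equation}
has solutions $w^{\rm u}$ on $\Omega^{\rm u}$ and $w^{\rm s}$ on $\Omega^{\rm s}$,
holomorphic in $(u,\tau,\mu)$, with
\[
w\prec|\mu|\delta h,\qquad w-S\prec(\eps/\rho)^2h .
\]
They satisfy \eqref{eq:law} and $\av{\QQ(w)}=0$. For real $\mu$, $u$ and $\tau$, the
surfaces $Z^{\rm u,s}=Y+w^{\rm u,s}N$ are the unstable and stable manifolds of $Z_p$.
\end{proposition}
This is proved in Section \ref{sec:exist}.

\subsection{The difference between the invariant manifolds}

On $\Omega^{\rm u}\cap\Omega^{\rm s}$ put
\begin{equation}\label{eq:g}
\phi=\QQ(w^{\rm u})-\QQ(w^{\rm s}),\qquad
1+g=\frac{\int_0^1\PP_w(w^{\rm s}+t(w^{\rm u}-w^{\rm s}))\,dt}
{\int_0^1\QQ_w(w^{\rm s}+t(w^{\rm u}-w^{\rm s}))\,dt}.
\end{equation}
The two propositions give $\phi\prec|\mu|\delta h$ and $g\prec\delta$. Since
$\PP(w^{\rm u})-\PP(w^{\rm s})=(1+g)\phi$,
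\begin{equation}\label{eq:lin}
\eps\,\pa_u\phi+\pa_\tau\big((1+g)\phi\big)=0,\qquad\av\phi=0 .
\end{equation}

We construct a second solution of this differential equation on $I$, with mean one. As
$g\prec1/\kappa$, a Neumann series solves
\begin{equation}\label{eq:j}
j=1-\MM(gj),
\end{equation}
and Lemma \ref{lem:M} gives $j\prec1$, $j-1\prec\delta$ and
$\eps j_u+\pa_\tau((1+g)j)=0$. For $u\in I$ and real $\tau$ let
\[
\xi=\tau+\ip j-\frac1\eps\int_0^u\big(1+\av{gj}\big)\,du .
\]
Then $\xi_\tau=j$ and $\eps\xi_u=-(1+g)j$. Hence $\phi\,e^{-ik\xi}$ also satisfies the
differential equation in \eqref{eq:lin}. Taking the mean, we find that
\begin{equation}\label{eq:Theta}
\Theta_k=\av{\phi\,e^{-ik\xi}}\quad\text{does not depend on }u\in I .
\end{equation}
If $\mu$ is real, then $j(0,\cdot)=1+\OO(\eps)$ is real by symmetry. So
$\tau\mapsto\xi(0,\tau)$ is a diffeomorphism of the circle, and the $\Theta_k$ are the
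Fourier coefficients of $\phi/j$ in the variable $\xi$:
\begin{equation}\label{eq:series}
\phi(0,\tau)=\xi_\tau(0,\tau)\sum_{k\ne0}\Theta_ke^{ik\xi(0,\tau)},\qquad
\Theta_{-k}=\overline{\Theta_k}.
\end{equation}

\subsection{The asymptotic first order of the difference}

We now evaluate \eqref{eq:Theta} at $u_*$. The next proposition, proved in Section
\ref{sec:phase}, gives the phase there.

\begin{proposition}\label{pr:phase}
There is a continuous function $\gamma$ on $[0,ia)$, independent of $\eps$, $\mu$ and
$\kappa$, and zero if $\ell>2r$, such that
\[
\gamma=-\frac b\zeta+\OO(|\zeta|^{\nu-1}),\qquad
\vartheta:=\av{gj}-\eps\mu^2\gamma=\OO(|z|^{-1-\nu})\quad\text{on }[0,u_*].
\]
\end{proposition}

Define
\begin{equation}\label{eq:c}
c=b\ln a+\int_0^{ia}\Big(\gamma+\frac b\zeta\Big)du,\qquad
\Lambda=e^{-a/\eps}\,\eps^{-i\mu^2b}\,e^{ic\mu^2}.
\end{equation}
Then $\int_0^{u_*}\gamma\,du=c-b\ln(2\kappa\eps)+\OO(\eps^\nu)$. Therefore
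$e^{-i\xi(u_*,\tau)}=\Lambda\,\Xi(\tau)(1+\OO(\eps^\nu))$, where
\begin{equation}\label{eq:Xi}
\Xi=e^{2\kappa}(2\kappa)^{-i\mu^2b}
\exp\Big(-i\tau-i\,\ip j(u_*,\tau)+i\int_{-ia/\eps}^{-2i\kappa}\vartheta\,dz\Big).
\end{equation}
For fixed $\kappa$, both $\Xi$ and $\phi(u_*,\cdot)/\alpha$ are bounded and holomorphic in
$\mu$. With $f_\eps(\mu)=\av{\Xi\,\phi(u_*,\cdot)/\alpha}$ we obtain
\begin{equation}\label{eq:coeffs}
\Theta_1=\alpha\Lambda\big(f_\eps(\mu)+\OO(\eps^\nu)\big),\qquad
|\Theta_k|\le|\alpha|\,(K|\Lambda|)^k\quad(k\ge1).
\end{equation}

\begin{proposition}\label{pr:limit}
There is an entire function $f$, independent of $\mu_0$ and $\kappa$, such that
$f_\eps=f+\OO(\eps^{\nu/2})$ for $|\mu|\le\mu_0$. It satisfies $f(0)=f_0$, and it is
constant if $\ell<2r$.
\end{proposition}
This is proved in Section \ref{sec:limit}.

\subsection{The area of the lobes: proof of Theorems \ref{th:reg} and \ref{th:sing}
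and Corollary \ref{cor}}\label{sec:area}

Let $\mu\ne0$ be real and fix a section $\tau=\tau_0$. The map $(u,w)\mapsto Y+wN$ gives
coordinates on a fixed neighborhood of $Z_0(0)$, in which
$\omega=\PP_w\,du\wedge dw$. By \eqref{eq:lin} there is a function $\Delta$, defined for
real $u$ near $0$ and real $\tau$, with
\[
d\Delta=\phi\,\big((1+g)\,du-\eps\,d\tau\big).
\]
We have $\Delta_u=\PP(w^{\rm u})-\PP(w^{\rm s})$. So the homoclinic points are the
critical points of $\Delta(\cdot,\tau_0)$, and the transversal ones are the nondegenerate
critical points. The area $\AAA$ is the absolute difference of two consecutive critical
values.

The function $\Delta$ is constant on the curves $d\tau/du=(1+g)/\eps$. These curves carry
our segment of $\{\tau=\tau_0\}$ diffeomorphically onto an interval of $\{u=0\}$ of length
$\asymp1/\eps$. We may therefore study $\Delta(0,\cdot)$ instead, and we use $\xi$ as its
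variable. By \eqref{eq:series} and \eqref{eq:coeffs},
\[
\Delta=\mathrm{const}-2\eps\Im\big(\Theta_1e^{i\xi}\big)+\OO(\eps|\alpha||\Lambda|^2)
\qquad\text{in the $C^2$ norm.}
\]
Suppose that $|\Theta_1|\ge\eps|\alpha\Lambda|$. Since $\Lambda$ is exponentially small,
there are exactly two critical points per period, both nondegenerate, and
$\AAA=4\eps|\Theta_1|+\OO(\eps|\alpha||\Lambda|^2)$. In the opposite case both $\AAA$ and
$4\eps|\Theta_1|$ are $\OO(\eps^2|\alpha\Lambda|)$. In either case Proposition
\ref{pr:limit} gives
\begin{equation}\label{eq:master}
\AAA=4|\mu|\,\eps^{\eta^*+1-\ell+\mu^2\Im b}\,e^{-a/\eps}
\Big(\big|f(\mu)e^{ic\mu^2}\big|+\OO(\eps^{\nu/2})\Big),
\end{equation}
uniformly for $0<|\mu|\le\mu_0$. The first case occurs for small $\eps$ whenever $f(\mu)$
stays away from zero.

This proves all the statements with $\eta=\eta^*$, because $b=c=0$ if $\ell>2r$, while
$b=0$ and $f\equiv f_0$ if $\ell<2r$. For $\eta>\eta^*$, replace $\mu$ by
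$\mu\eps^{\eta-\eta^*}$ in \eqref{eq:master}. The factor
$\eps^{\mu^2\Im b}|f(\mu)e^{ic\mu^2}|$ then becomes $|f_0|+\OO(\eps^{\eta-\eta^*})$. \qed

\section{The invariance equation: proof of Proposition \ref{pr:coef}}\label{sec:coef}

We have to estimate $S$, $\omega(\EE,Y_u)$ and
\begin{equation}\label{eq:der}
\begin{aligned}
\PP_w(0)-1&=\omega(B_u,N),&\PP_{ww}&=\omega(N',N),\\
\QQ_w(0)-1&=\omega(B_u-\EE,N),\qquad&\QQ_{ww}&=\omega\big(DX(Y+wN)N,N\big).
\end{aligned}
\end{equation}
The bounds below use only the modulus of $\eps$, which justifies the statement about
complex $\eps$.

\paragraph{Compact parts of $\Omega$.}
Here $\rho\asymp h\asymp1$ and $|\mu|\delta\asymp|\eps\hmu|$. The functions $B$, $B_u$,
$B_\tau$, $\EE$ and $S$ are $\OO(\eps\hmu)$. This gives (a) and (b).

\paragraph{The ends.}
Here $\rho=1$, $h\asymp|p_0|^2$, and $N,N'=\OO(1/p_0)$. The functions $\chi-1$ and
$\chi'$ are $\OO(e^{-|u|^2/2})$, hence $\OO(p_0)$. By \eqref{eq:ends},
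$B_u=\OO(\eps\hmu p_0)$ and $Y_u=\OO(p_0)$. So (a) and (b) follow from
\[
\EE=\OO(\eps\hmu p_0),\qquad S=\OO(\eps\hmu p_0^2).
\]
In the hyperbolic case, \eqref{eq:E} expresses $\EE/(\eps\hmu)$ as a uniformly Lipschitz
function of $(Z_0,\chi,\chi')$. It vanishes at $(0,1,0)$ by the equation of $Z_p$. As
$Z_0=\OO(p_0)$, this bounds $\EE$. We bound $S$ by integrating \eqref{eq:Sprime} along a
horizontal ray, on which $p_0$ decays exponentially.

In the parabolic case $R=0$ and $S_\infty=0$. By \textbf{HP4} and \eqref{eq:ends},
$X_1(Z_0)=\OO(|q_0|^{n-1})=\OO(p_0)$. Hence $B$ and $B_\tau$ are $\OO(\eps\hmu p_0)$, and
$X=\OO(p_0)$ on the segment from $Z_0$ to $Y$. Both bounds can now be read from
\eqref{eq:E} and \eqref{eq:S}.

\paragraph{Near the singularities.}
By symmetry it suffices to consider $ia$. Tameness is preserved by sums, products, means
and $\ip$. By Cauchy's estimates it is also preserved by differentiation and substitution
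in the entire variables. Write $\tm F$ for $F$ times a tame function, and put
\[
\Sigma=\operatorname{diag}(\zeta^{r-1},\zeta^r),\qquad\lambda=\hmu\zeta^{2r-\ell}.
\]
The function $\lambda$ is tame: it equals $\mu z^{2r-\ell}$ if $\ell\ge2r$, and it is
$\OO(\zeta^\nu)$ if $\ell<2r$. We also have
\begin{equation}\label{eq:scales}
|\lambda/z|=|\mu|\delta,\qquad h\asymp|\zeta|^{-2r},\qquad
\zeta^{-2r}\lambda/z=\alpha z^{-\ell-1},\qquad
\omega(\cdot,\cdot)=\zeta^{1-2r}\omega(\Sigma\,\cdot,\Sigma\,\cdot).
\end{equation}

By \textbf{HP2}, a monomial of order $o$, evaluated at $Z_0+\Sigma^{-1}W$, has gradient
$\tm{\zeta^{-o}}$ with respect to $W\in\CC^2$. Its coefficient is tame, since
$\eps\le|\zeta|$. As all orders lie in $\nu\ZZ$,
\[
\Sigma X_0(Z_0+\Sigma^{-1}W)=\tm{\zeta^{-1}},\qquad
\Sigma X_1(Z_0+\Sigma^{-1}W)=\tm{\zeta^{2r-\ell-1}}.
\]
In particular $\zeta\Sigma Z_0'$ and $\XX(W)=\zeta\Sigma X(Z_0+\Sigma^{-1}W)$ are tame.
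The functions $\chi$ and $N_1$ vanish to order at least $L\ge r+2$ at $ia$. So the
definitions of $B$ and $N$, the chain rule and \eqref{eq:E} give
\[
\Sigma B,\ \ \Sigma B_\tau,\ \ \zeta\Sigma B_u,\ \ \zeta\Sigma\EE=\tm{\lambda/z},
\qquad\Sigma N,\ \ \zeta\Sigma N'=\tm{\zeta^{2r}}.
\]
Insert these in \eqref{eq:S} and \eqref{eq:der}, using \eqref{eq:scales} and
$H(Z_0+B)-H(Z_0)=\zeta^{-2r}\int_0^1\omega(\XX(t\Sigma B),\Sigma B)\,dt$. The constant
$S_\infty$ is harmless, because $\eps\hmu=\zeta^{\ell+1}\cdot\zeta^{-2r}\lambda/z$. We get
\begin{gather*}
S=\tm{\zeta^{-2r}\lambda/z},\qquad
\eps\,\omega(\EE,Y_u)=\tm{\zeta^{-2r}\lambda/z^2},\\
\PP_w(0)-1,\ \ \QQ_w(0)-1=\tm{\lambda/z},\qquad
\PP_{ww},\ \ \QQ_{ww}=\tm{\zeta^{2r}},
\end{gather*}
where the last tame factors are functions of $\zeta^{2r}w=\lambda v/z$. By
\eqref{eq:scales}, this proves (a), (b) and (c). \qed

\section{The invariant manifolds: proof of Proposition \ref{pr:exist}}\label{sec:exist}

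Equation \eqref{eq:fix} says that $w$ is a fixed point of
\[
\mathcal T(w)=w-\QQ(w)+\MM\big(\QQ(w)-\PP(w)\big).
\]
By Proposition \ref{pr:coef}(a) and Lemma \ref{lem:M},
$\|\mathcal T(0)\|_{\delta h}\le K_0|\mu|$ with $K_0$ independent of $\kappa$. Consider the
holomorphic functions with $\|w\|_{\delta h}\le2K_0|\mu|$. For large $\kappa$ they satisfy
$\|w\|_h\le1/2$. Proposition \ref{pr:coef}(b) and \eqref{eq:comp} then give
\[
\PP_w(w)-1\prec\delta,\qquad\QQ_w(w)-1\prec\delta .
\]
Since $\delta\le2/\kappa$, the map $\mathcal T$ has Lipschitz constant $\OO(1/\kappa)$ on this
ball. For large $\kappa$ it is therefore a contraction of the ball. Its fixed point is the
limit of $\mathcal T^n(0)$, so it is holomorphic in $\mu$ and real for real arguments.
As $\MM S=0$,
\[
w-S=\big(\mathcal T(w)-\mathcal T(0)\big)-\MM\PP(0)\prec(\eps/\rho)^2h .
\]
Taking the mean of \eqref{eq:fix} gives $\av{\QQ(w)}=0$. Applying $\eps\pa_u+\pa_\tau$ to
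it gives \eqref{eq:law}.

For real arguments, Lemma \ref{lem:law} shows that $Z^{\rm u}$ is invariant, with
$du/dt=1+\OO(\eps)$. Moreover $|w^{\rm u}N|=\OO(h^{1/2})\to0$ as $u\to-\infty$. So all its
orbits tend to $Z_p$ in the past, and $Z^{\rm u}$ is the unstable manifold. The stable case
is the same.

No ambiguity arises in the parabolic case. Indeed, let $w_1$ and $w_2$ be real $C^1$
solutions of \eqref{eq:law} near $u=-\infty$, with $|w_i|/h$ small. The differences
$\PP(w_1)-\PP(w_2)$ and $\QQ(w_1)-\QQ(w_2)$ have the same sign, so their absolute values
satisfy the same conservation law almost everywhere. Thus $\av{|\QQ(w_1)-\QQ(w_2)|}$ is
independent of $u$. It is $\OO(h)$, hence zero, and $w_1=w_2$. \qed

\section{The phase: proof of Proposition \ref{pr:phase}}\label{sec:phase}

On $[0,u_*]$ we have $\eps/\rho\asymp1/|z|$. If $\ell>2r$, then
$\av{gj}=\OO(\delta)=\OO(|z|^{-1-\nu})$, and there is nothing more to prove.

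Let $\ell\le2r$, so that $\eta^*=0$. We know that $g$ and $j-1$ are $\prec\eps/\rho$, and
that $w^{\rm u,s}-S\prec(\eps/\rho)^2h$. Hence \eqref{eq:g} and Proposition
\ref{pr:coef}(b) give
\[
\av{gj}=G+\OO(|z|^{-2}),\qquad G=\av{\PP_w(S)-\QQ_w(S)} .
\]
For fixed $u$, the explicit function $G$ is holomorphic in the disc
$|\eps|\le\rho/\kappa_0$. By Proposition \ref{pr:coef} it is
$\OO(|\eps|\rho^{2r-\ell-1})$ there. By Cauchy's estimates, $G_1=\pa_\eps G|_{\eps=0}$
satisfies
\begin{equation}\label{eq:G1}
G_1=\OO(\rho^{2r-\ell-1}),\qquad G=\eps G_1+\OO(|z|^{-2}).
\end{equation}

We compute $G_1$; from now on everything is evaluated at $\eps=0$. Let
$H_2=\av{\pa_xH_1\;\ip\pa_yH_1}$, and let $X_2$ be its Hamiltonian vector field.
Integration by parts in $\tau$ gives
\[
\av{DX_1\,\ip X_1}=X_2,\qquad\av{\omega(X_1,\ip X_1)}=2H_2 .
\]
Since $\pa_\eps B=\mu(\ip X_1(Z_0)+\mu\chi R_0)$, formulas \eqref{eq:E}, \eqref{eq:S} and
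\eqref{eq:der} yield
\begin{align*}
\pa_\eps\av\EE&=-\mu^2\big(X_2(Z_0)+\chi DX_0(Z_0)R_0-\chi'R_0\big),\\
\pa_\eps S&=-\mu^2\big(H_2(Z_0)-H_2(0)+\chi\,\omega(Z_0',R_0)\big),\\
G_1&=\omega\big(\pa_\eps\av\EE,N\big)+\pa_\eps S\;\omega\big(N'-DX_0(Z_0)N,N\big).
\end{align*}
So $G_1=\mu^2\gamma(u)$, with $\gamma$ independent of $\mu$. By \eqref{eq:G1},
$\vartheta=\OO(|z|^{-2})$. If $\ell<2r$, then \eqref{eq:G1} also gives
$\gamma=\OO(|\zeta|^{\nu-1})$, as required.

It remains to find the pole of $\gamma$ when $\ell=2r$. The terms containing $\chi$, $N_1$
or $H_2(0)$ are bounded near $ia$, so
\[
\gamma=\frac{H_2(Z_0)}{p_0^2}-\frac{\pa_yH_2(Z_0)}{p_0}+\OO(1).
\]
Write $\simeq$ for equality along $Z_0$ up to $\OO(\zeta^\nu)$. By \eqref{eq:b},
\[
p_0^{-2}H_1\simeq Q_0,\qquad p_0^{-1}\pa_yH_1\simeq Q_1,\qquad\pa_y^2H_1\simeq2Q_2 .
\]
These relations hold in a sector, so we may apply $\zeta\,d/du$ to the first two. Using
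$q_0'=p_0$ and $\zeta p_0'/p_0\simeq-r$, we find
\[
\zeta p_0^{-1}\pa_xH_1\simeq r(Q_1-2Q_0),\qquad\zeta\,\pa_x\pa_yH_1\simeq r(2Q_2-Q_1).
\]
Now $\av{Q_1F_1}=0$ and
$\pa_yH_2=\av{\pa_x\pa_yH_1\;\ip\pa_yH_1-\pa_y^2H_1\;\ip\pa_xH_1}$. Therefore
\[
\zeta p_0^{-2}H_2\simeq-2r\av{Q_0F_1},\qquad
\zeta p_0^{-1}\pa_yH_2\simeq4r\av{Q_2F_0}.
\]
Hence $\zeta\gamma\simeq-b$. \qed

\section{The leading constant: proof of Proposition \ref{pr:limit}}\label{sec:limit}

\subsection{Comparison of two values of the parameters}

Let $(\tilde\eps,\tilde\mu)$ be as in \eqref{eq:tilde}, with the same $\kappa$. We claim that
\begin{equation}\label{eq:cauchy}
f_\eps(\mu)-f_{\tilde\eps}(\tilde\mu)=\OO(\eps^{\nu/2}).
\end{equation}
By continuity we may assume $\mu\tilde\mu\neq0$. We work in the variable $z$, with
$\zeta=\eps z$.

\paragraph{The manifolds.}
In this variable $\Omega^{\rm u}\subset\tilde\Omega^{\rm u}$, and on $\Omega^{\rm u}$ the
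operator $\MM$ is the same for both sets of parameters. With $w=w^{\rm u}$ put
\[
\psi=w/\alpha,\qquad U_1=(w-\QQ(w))/\alpha,\qquad U_2=(\QQ(w)-\PP(w))/\alpha .
\]
Then \eqref{eq:fix} gives
\begin{equation}\label{eq:diff}
\psi-\tilde\psi=U_1-\tilde U_1+\MM(U_2-\tilde U_2)\qquad\text{on }\Omega^{\rm u}.
\end{equation}
Since $h\le K\rho^{-2r}$, the functions $\psi,U_1,U_2$ are $\prec(\eps/\rho)^{\ell+1}$. The
same bound holds for $\tilde\psi,\tilde U_1,\tilde U_2$. Indeed,
$\rho/\eps=\min\{1/\eps,|z|,|z+2ia/\eps|\}$, and the point $z_1=z+2ia/\eps$ satisfies
$\Im z_1\ge-\theta|\Re z_1|$. So $|z_1+it|\ge|z_1|/2$ for $t\ge0$, and
$\tilde\eps/\tilde\rho\le2\eps/\rho$.

Take the weight $\varpi=(\eps/\rho)^{\ell+1}|\zeta|^\nu$, and let
$d=\|\psi-\tilde\psi\|_\varpi$, which is finite. Where $|\zeta|\ge\zeta_0$, the bounds just
stated give $U_i-\tilde U_i\prec\varpi$. Where $|\zeta|\le\zeta_0$, Proposition
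\ref{pr:coef}(c) shows that each $U_i$ has the form
\[
z^{-\ell-1}\big(T_0+z^{-1}T_1(v)\big),\qquad v=z^{\ell+1}\psi\prec1,
\]
with $T_0$ and $T_1$ tame. By \eqref{eq:comp},
\[
T_1(v)-\tilde T_1(\tilde v)=\big(T_1(v)-T_1(\tilde v)\big)+(T_1-\tilde T_1)(\tilde v)
\prec(d+1)|\zeta|^\nu .
\]
Now $|z|\ge\kappa/2$. So \eqref{eq:diff} and Lemma \ref{lem:M} give $d\le K+Kd/\kappa$, with
$K$ independent of $\kappa$. For large $\kappa$ we conclude that $d\le2K$. The same holds
for $w^{\rm s}$.

For $|\zeta|\le\zeta_0$ this says that $v^{\rm u,s}-\tilde v^{\rm u,s}\prec|\zeta|^\nu$.
By \eqref{eq:g} and Proposition \ref{pr:coef}(c), we get in that region
\begin{equation}\label{eq:gdiff}
z(g-\tilde g)\prec|\zeta|^\nu,\qquad
\phi/\alpha-\tilde\phi/\tilde\alpha\prec|\zeta|^\nu .
\end{equation}

\paragraph{The phases.}
The segments $I\subset\tilde I$ have the same upper end $z=-2i\kappa$. Extend $g$ to
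$\tilde I$ by zero, and extend $j$ by \eqref{eq:j}. Then $g-\tilde g\prec|\zeta|^\nu$ on all
of $\tilde I$, since this is trivial for $|\zeta|\ge\zeta_0$. We have $g\prec1/\kappa$ and
\[
j-\tilde j=-\MM\big(g(j-\tilde j)\big)-\MM\big((g-\tilde g)\tilde j\big).
\]
So Lemma \ref{lem:M}, with the weight $|\zeta|^\nu$, gives $j-\tilde j\prec|\zeta|^\nu$ for
large $\kappa$. This is the last condition on $\kappa$, which is now fixed.

The function $z\eps\mu^2\gamma=-\mu^2b+\OO(\zeta^\nu)$ is tame, because $b=0$ when
$\ell<2r$. Together with \eqref{eq:gdiff}, this gives
$\vartheta-\tilde\vartheta=\OO(\eps^\nu|z|^{\nu-1})$ for $|\zeta|\le\zeta_0$. We use this
bound for $|z|\le\eps^{-1/2}$. For larger $|z|$ we use
$\vartheta,\tilde\vartheta=\OO(|z|^{-1-\nu})$. The integrals in \eqref{eq:Xi} then differ by
$\OO(\eps^{\nu/2})$, and so $\Xi-\tilde\Xi=\OO(\eps^{\nu/2})$. With \eqref{eq:gdiff} at
$z=-2i\kappa$, this proves \eqref{eq:cauchy}.

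\subsection{The limit function}

By \eqref{eq:cauchy}, the functions $f_\eps$ converge uniformly on $|\mu|\le\mu_0$, at the
stated rate. The limit $f$ is holomorphic in the open disc. If $\ell<2r$, then $\tilde\mu$ is
arbitrary, so $f$ is constant.

For real $\mu\ne0$ we have $\xi(0,\tau)=\tau+\OO(\eps)$ and $j(0,\tau)=1+\OO(\eps)$. So
\eqref{eq:series} and \eqref{eq:coeffs} give
\[
f(\mu)=\lim_{\eps\to0}\frac{\phi^{[1]}(0)}{\alpha\Lambda}.
\]
The right side is determined by the real invariant manifolds, and does not involve $\mu_0$
or $\kappa$. Thus the functions obtained on different discs agree, and $f$ is entire.

It remains to compute $f(0)$. Let a dot denote $\pa/\pa\hmu$ at $\hmu=0$, and put
$y^{\rm u,s}=\omega(Z_0',\dot Z^{\rm u,s})$. Differentiating \eqref{eq:inv} gives
\[
(\eps\pa_u+\pa_\tau)\,y^{\rm u,s}=-\eps\,\pa_uH_1(Z_0,\tau;\eps).
\]
Moreover $y^{\rm u}\to0$ as $u\to-\infty$, $y^{\rm s}\to0$ as $u\to+\infty$, and
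$y^{\rm u}-y^{\rm s}=\dot w^{\rm u}-\dot w^{\rm s}=\dot\phi$. At $\mu=0$ we have $g=0$ and
$\xi(0,\tau)=\tau$. Hence
\[
\frac{\Theta_1}{\alpha\Lambda}\Big|_{\mu=0}=\eps^\ell e^{a/\eps}\dot\phi^{[1]}(0)
=-\eps^\ell e^{a/\eps}\int_\RR e^{iu/\eps}\,\pa_uH_1^{[1]}(Z_0(u);\eps)\,du .
\]
Move the path, inside $\Omega$, to $\mathcal V=\{\Im z=\theta|\Re z|-1\}$. On $\mathcal V$
the function $\eps^{\ell+1}\pa_uH_1^{[1]}(Z_0;\eps)$ is uniformly bounded and tends
pointwise to $Az^{-\ell-1}$, while $e^{iz}$ decays exponentially. Dominated convergence and
Hankel's formula for $1/\Gamma$ give
\[
f(0)=-A\int_{\mathcal V}z^{-\ell-1}e^{iz}\,dz
=-\frac{2\pi i^{\ell+1}A}{\Gamma(\ell+1)}=f_0 .
\]
This completes the proof. \qed

\end{document}
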